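\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\dhor}{{\rm d}_{\rm h}}

\title{On the Least Order of a Variational Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variational equations of order $s$ always have a local Lagrangian of order $s$. This paper shows that, with $m$ independent variables, they always have one of order $\lceil ms/(m+1)\rceil$, and that this bound is best possible. For any numbers of independent and dependent variables, it determines which orders are possible for the Euler--Lagrange equations of an irreducible Lagrangian of order $k$. The results come from a rational number $\rho$ which can be read off from the equations: the least order of a Lagrangian is $\lceil\rho\rceil$, the least order of a differential form defining the problem is $\lfloor\rho\rfloor$, and $\rho$ is the critical H\"older exponent for continuity of the action. The paper also shows that the equations are polynomial in all derivatives of order greater than $s/2$, and bounds their degree.
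\end{abstract}

\noindent\emph{Key words:} Euler--Lagrange equations; reduced-order; inverse problem; hyperjacobians

\noindent\emph{Mathematics Subject Classification:} 58E30; 49N45; 58A20

\section{Introduction}

A Lagrangian $L$ of order $k$, in $m$ independent variables $x^i$ and $n$ dependent variables $u^\alpha$, has Euler--Lagrange expressions
\begin{gather*}
\eps_\alpha=\sum_{\abs I\le k}(-1)^{\abs I}D^I\frac{\partial L}{\partial u^\alpha_I}
\end{gather*}
whose order $s$ is at most $2k$. The order may be smaller simply because $L$ differs by a divergence from a Lagrangian of lower order. When this is not the case, even locally, we call $L$ \emph{irreducible}.

An irreducible Lagrangian can still have $s<2k$. The Monge--Amp\`ere Lagrangian $L_1=u\big(u_{xx}u_{yy}-u_{xy}^2\big)$ has $(k,s)=(2,2)$, and the determinants
\begin{gather*}
L_2=\begin{vmatrix}u_{xx}&u_{xy}&u_{yy}\\ v_{xx}&v_{xy}&v_{yy}\\ w_{xx}&w_{xy}&w_{yy}\end{vmatrix},\qquad
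L_3=\begin{vmatrix}u_{xxxx}&u_{xxxy}&u_{xxyy}\\ u_{xxxy}&u_{xxyy}&u_{xyyy}\\ u_{xxyy}&u_{xyyy}&u_{yyyy}\end{vmatrix}
\end{gather*}
have $(k,s)=(2,3)$ and $(4,6)$. These two examples are taken from Saunders~\cite{Sau18}, who proved that a Lagrangian with $s<2k$ is polynomial in its highest derivatives, and who asked for constructions in which the order falls below $2k-1$, $2k-2$, and so on. This raises the question of how far the order can fall. Read in the opposite direction, it is the order problem of the inverse calculus of variations, which goes back at least to Anderson and Duchamp~\cite{AD80}: given variational equations of order $s$, what is the least order of a Lagrangian?

The Vainberg--Tonti formula always gives a Lagrangian of order $s$. When $m=1$ there is one of order $\lceil s/2\rceil$ \cite{AD80,Krv97}, but $L_1$ shows that this fails for partial differential equations. For those, the known reduction theorems assume some further structure. Second-order equations which are affine in the second derivatives have a first-order Lagrangian~\cite{Ros18}. Equations of the special form arising in Krupka's variational sequence~\cite{Kru90} are treated in \cite{Gri98,Vit99}, and Olver~\cite{Olv83} lowers the order of hyperjacobians by integration by parts. The work closest to ours is Anderson's theory of minimal weight forms \cite[Chapter~4]{And89}. It applies to equations which are polynomial in their higher derivatives, and controls the weights of a Lagrangian by the weights of the equations. To our knowledge, no bound better than $s$ has been established for arbitrary variational equations with $m\ge2$.

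We obtain the sharp bound by showing that the weights of variational equations cannot be arbitrary. Define the \emph{fractional order} of the equations to be
\begin{gather}\label{rho}
\rho=\max\left\{\frac{\abs{I_1}+\dots+\abs{I_p}}{p+1}\ \colon\ 1\le p\le m,\quad
\frac{\partial^p\eps_{\alpha_0}}{\partial u^{\alpha_1}_{I_1}\cdots\partial u^{\alpha_p}_{I_p}}\not\equiv0\right\}.
\end{gather}
The central fact is that this maximum does not increase when the restriction $p\le m$ is removed. It follows that the least order of a Lagrangian is $\lceil\rho\rceil$, and hence that \emph{every variational system of order $s$ has a Lagrangian of order at most}
\begin{gather*}
\left\lceil\frac{ms}{m+1}\right\rceil .
\end{gather*}
Equivalently, the equations of an irreducible Lagrangian of order $k\ge1$ satisfy
\begin{gather}\label{range}
k+\left\lfloor\frac{k-1}{m}\right\rfloor\le s\le 2k .
\end{gather}
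When $n>m$ every value in this range occurs, and we also find the exact range for each smaller $n$.

The number $\rho$ has a meaning before it is rounded. The action is continuous in the H\"older norm $C^\sigma$ precisely when $\sigma>\rho$, or when $\sigma=\rho$ is an integer. For $\int u\,{\rm d}v$ this is Young's exponent $1/2$~\cite{You36}, and for $\int u^0{\rm d}u^1\wedge\dots\wedge{\rm d}u^m$ it is Z\"ust's exponent $m/(m+1)$~\cite{Zus11}. For the distributional Jacobian and Hessian determinants it gives the exponents $1-1/m$ and $2-2/m$ of Brezis and Nguyen~\cite{BN11} and of Baer and Jerison~\cite{BJ15}. Those papers treat particular determinants, for which they obtain finer information. The result here applies to every smooth Lagrangian.

The paper is arranged as follows. Section~\ref{Snot} fixes notation, and Section~\ref{Sfrac} proves the central estimate. In Section~\ref{Sleast} we construct Lagrangians of least order, locally and globally, and in Section~\ref{Sred} we determine all the possible pairs $(k,s)$. Section~\ref{Spoly} establishes a polynomial property for every derivative of order greater than $s/2$, and Section~\ref{Shol} treats the action on H\"older spaces. Section~\ref{Sdisc} contains examples and some remaining questions.

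\section{Notation and conventions}\label{Snot}

Let $\pi\colon E\to M$ be a fibred manifold, with base dimension $m\ge1$ and fibre dimension $n\ge1$. We use adapted charts $(x^i,u^\alpha)$ whose image is $\R^m\times\R^n$. The jet coordinates are $u^\alpha_I$, where $I$ is a multi-index of length $\abs I$, and $1_i$ is the $i$-th unit multi-index. We write $D_i$ and $D^I$ for total derivatives, $\dhor$ for the horizontal differential and ${\rm h}$ for horizontalization. The value of a function or form $f$ along a section $u$ is $f[u]$. The word `local' always means local on $E$, so that functions are defined for all values of the derivative coordinates.

Throughout, $\eps$ is a source form of order exactly $s\ge1$, with components $\eps_\alpha$, which is locally the Euler--Lagrange form of some Lagrangian.

We use two standard homotopy formulas (see \cite[Section~5.4]{Olv93} or \cite[Chapter~4]{And89}). The first says that, in any chart,
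\begin{gather}\label{tonti}
L=\int_0^1u^\alpha\eps_\alpha[tu]\,{\rm d}t
\end{gather}
is a Lagrangian for $\eps$. For the second, call a horizontal $q$-form $\omega$ \emph{closed} if $q<m$ and $\dhor\omega=0$, or if $q=m$ and $\omega$ is a null Lagrangian. A closed form on a chart satisfies
\begin{gather}\label{hom}
\omega-\omega[0]=\dhor\mathcal H\omega ,
\end{gather}
with the right-hand side zero if $q=0$. The linear operator $\mathcal H$ is built from total derivatives, the derivatives $\partial/\partial u^\alpha_I$, multiplication by $u^\alpha$, and the integration $f\mapsto\int_0^1f[tu]\,{\rm d}t/t$.

\section{The fractional order}\label{Sfrac}

Write
\begin{gather*}
\eps^{I_1\cdots I_p}_{\alpha_0\cdots\alpha_p}=\frac{\partial^p\eps_{\alpha_0}}{\partial u^{\alpha_1}_{I_1}\cdots\partial u^{\alpha_p}_{I_p}} ,
\end{gather*}
and let $d_p$ be the greatest value of $\abs{I_1}+\dots+\abs{I_p}$ for which one of these functions, in some chart, is not identically zero. Put $d_p=0$ if they all vanish, and put $d_0=0$. Then $d_1=s$ and $d_p\le ps$, so that
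\begin{gather}\label{trivial}
\rho=\max_{1\le p\le m}\frac{d_p}{p+1}\qquad\text{satisfies}\qquad \frac s2\le\rho\le\frac{ms}{m+1}.
\end{gather}
By the chain rule, the value of $d_p$ in new coordinates is at most the greatest of $d_0,\dots,d_p$ in the old ones. Thus $\rho$ may be computed in any one atlas.

We study the numbers $d_p$ by a principal-symbol version of the Gel'fand--Dikii transform used in \cite{BCO81,Olv83}. Let
\begin{gather*}
H_p=\big\{(\xi_0,\dots,\xi_p)\in(\C^m)^{p+1}\colon \xi_0+\dots+\xi_p=0\big\},
\end{gather*}
with coordinates $\xi_1,\dots,\xi_p$. A \emph{symbol of rank $p$} is one of the polynomials
\begin{gather*}
F=\sum_{\abs{I_1}+\dots+\abs{I_p}=d_p}\eps^{I_1\cdots I_p}_{\alpha_0\cdots\alpha_p}\,\xi_1^{I_1}\cdots\xi_p^{I_p}
\end{gather*}
on $H_p$, where the indices $\alpha_j$ are fixed and the coefficients are evaluated at a fixed jet. If $d_p>0$ there is a nonzero symbol of rank $p$.

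For a nonempty subset $S\subset\{0,\dots,p\}$, let $H_S\subset H_p$ be the subspace where $\xi_j=0$ for all $j\notin S$. For a polynomial $F$ on $H_p$, let $\deg_SF$ be the degree of $F(\zeta+\eta)$ in the variable $\zeta\in H_S$, with $\eta\in H_p$ an independent variable. If $F$ is homogeneous of degree $d$ then
\begin{gather}\label{van}
F(\zeta+\tau\eta)\quad\text{is divisible by}\quad\tau^{d-\deg_SF}\qquad(\zeta\in H_S,\ \eta\in H_p).
\end{gather}

\begin{Lemma}\label{Lsym}
A simultaneous permutation of the pairs $(\alpha_j,\xi_j)$, $0\le j\le p$, does not change the value of a symbol. Every symbol satisfies $\deg_SF\le d_{\abs S-1}$.
\end{Lemma}

\begin{proof}
Take a section $u$ and compactly supported functions $v_0,\dots,v_p$. Add $t_jv_j$ to the component $u^{\alpha_j}$ for each $j$, and differentiate the action once in each $t_j$ at $t=0$. The result is the variation
\begin{gather}\label{var}
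\int v_0\sum_{I_1,\dots,I_p}\eps^{I_1\cdots I_p}_{\alpha_0\cdots\alpha_p}[u]\,\partial^{I_1}v_1\cdots\partial^{I_p}v_p\,{\rm d}x ,
\end{gather}
which is therefore symmetric in the pairs $(\alpha_j,v_j)$. By multilinearity we may take $v_j=a_j(x){\rm e}^{{\rm i}\lambda\xi_j\cdot x}$, where $\xi\in H_p$ is real. Then \eqref{var} is a polynomial in $\lambda$, and the coefficient of $({\rm i}\lambda)^{d_p}$ is $\int a_0\cdots a_pF\,{\rm d}x$. As $u$ and the $a_j$ are arbitrary, the first assertion follows.

For the second assertion we may now suppose that $0\in S$. Then $\deg_SF$ is the joint degree of $F$ in the $\abs S-1$ vectors $\xi_j$ with $j\in S\setminus\{0\}$. If a repeated derivative of $\eps_{\alpha_0}$ is not identically zero, then neither is the derivative with respect to only some of the same variables. So this degree is at most $d_{\abs S-1}$.
\end{proof}

To see how the lemma restricts the equations, take first $m=1$ and $p=2$. A nonzero symbol is a binary form of degree $d_2$. By \eqref{van} it vanishes to order at least $d_2-s$ on each of the three lines $\xi_j=0$. Hence $3(d_2-s)\le d_2$, or $d_2/3\le s/2$. In general we count zeros in the same way, along a line in $H_p$ supplied by a linear dependence.

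\begin{Theorem}\label{Tprop}
For every $p$ we have $d_p\le(p+1)\rho$.
\end{Theorem}

\begin{proof}
This is true by definition for $p\le m$. Let $p>m$, suppose that it holds for smaller values, and suppose that $d=d_p>0$. Choose a symbol $F$ of rank $p$ and a point $\xi\in H_p$ with $F(\xi)\ne0$.

The vectors $\xi_1,\dots,\xi_p\in\C^m$ are dependent, so $\sum_jc_j\xi_j=0$ for numbers $c_j$ which are not all zero and have $c_0=0$. These numbers take $l\ge2$ distinct values. The line
\begin{gather*}
\xi(t)=\big((t-c_0)\xi_0,\dots,(t-c_p)\xi_p\big)
\end{gather*}
lies in $H_p$, and $F(\xi(t))$ is a polynomial of degree $d$ with leading coefficient $F(\xi)$.

For each of the $l$ values $c$, the set $S_c=\{j\colon c_j\ne c\}$ is nonempty and proper, and $\xi(t)=\xi(c)+(t-c)\xi$ with $\xi(c)\in H_{S_c}$. By \eqref{van}, Lemma~\ref{Lsym} and the inductive hypothesis, $F(\xi(t))$ vanishes at $c$ to order at least $d-\rho\abs{S_c}$. Each $j$ belongs to exactly $l-1$ of the sets $S_c$, so counting zeros gives
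\begin{gather*}
d\ge ld-(l-1)(p+1)\rho .
\end{gather*}
Hence $d\le(p+1)\rho$.
\end{proof}

We shall often use the theorem in the form
\begin{gather}\label{key}
\eps^{I_1\cdots I_p}_{\alpha_0\cdots\alpha_p}\not\equiv0\quad\Longrightarrow\quad\sum_{j=1}^p\big(\abs{I_j}-\rho\big)\le\rho .
\end{gather}
In particular, each $\eps_\alpha$ is a polynomial in the variables of order greater than $\rho$.

\section{Lagrangians of least order}\label{Sleast}

We now pass from \eqref{key} to a Lagrangian by lowering weights. This step is a version of Anderson's method of minimal weights \cite[Chapter~4]{And89}; we give a direct proof of what we need.

Fix an integer $k\ge1$. Give weight zero to all functions on $J^k\pi$, and weight $\abs I-k$ to $u^\alpha_I$ when $\abs I>k$. Let $\Pc_w$ be the space of polynomials of weight at most $w$ in the latter variables, with coefficients which are smooth functions on $J^k\pi$. It is spanned by products of total derivatives of such functions, with at most $w$ differentiations in all, and so it does not depend on the chart. Put
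\begin{gather*}
\bar D_i=\sum_{\abs I\ge k}u^\alpha_{I+1_i}\frac{\partial}{\partial u^\alpha_I},\qquad
\bar E_\alpha(L)=\sum_{\abs I\ge k}(-1)^{\abs I}\bar D^I\frac{\partial L}{\partial u^\alpha_I}.
\end{gather*}
These are the total derivative and the Euler--Lagrange operator with the coordinates $z$ of $J^{k-1}\pi$ frozen. The operator $\bar D_i$ raises weight by one, and $D_i-\bar D_i$ preserves it. So if $L\in\Pc_w$ has component $L_w$ of weight $w$, then its Euler--Lagrange expressions lie in $\Pc_{w+k}$, and their components of weight $w+k$ are $\bar E_\alpha(L_w)$.

\begin{Lemma}\label{Lwt}
If $L_w$ is homogeneous of weight $w\ge1$ and $\bar E_\alpha(L_w)=0$ for all $\alpha$, then $L_w=\bar D_iB^i$ with each $B^i$ homogeneous of weight $w-1$. The $B^i$ may be chosen to vanish at every value of $z$ where $L_w$ vanishes identically.
\end{Lemma}

\begin{proof}
We treat $z$ as a parameter. Every operation below is linear and is performed at fixed $z$, which will give the last assertion.

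Introduce new copies $y_1,\dots,y_N$ of the variables $u^\alpha_I$ with $\abs I<k$, listed in order of increasing $\abs I$, and give them the negative weights $\abs I-k$. Let $\Rc_j$ be the graded algebra of polynomials in $y_{j+1},\dots,y_N$ and the variables of order greater than $k$, with coefficients smooth in $z$ and the variables of order $k$. The usual total derivatives, formed with the new variables, act on each $\Rc_j$ and raise weight by one. On $\Rc_N$ they are the $\bar D_i$.

We claim that a closed horizontal form $\omega$, with coefficients in $\Rc_j$ of any weight $w\ge1$, is $\dhor$ of a form with coefficients in $\Rc_j$ of weight $w-1$. For a $0$-form this means that $\omega=0$. The lemma follows from the case $j=N$.

For $j=0$ use \eqref{hom}. The operator $\mathcal H$ preserves $\Rc_0$, and $\omega[0]=0$ because $w\ge1$. So we may take the component of $\mathcal H\omega$ of weight $w-1$.

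Suppose the claim holds for $j$, put $y=y_{j+1}$, and let $\omega$ have coefficients in $\Rc_{j+1}$. Write $\omega=\dhor\mu$ over $\Rc_j$. The commutator of $\partial/\partial y$ with a total derivative is zero or a derivative with respect to an earlier variable, so $\partial/\partial y$ commutes with $\dhor$ over $\Rc_j$. Thus $\partial\mu/\partial y$ is closed. Its weight is at least $w$, because $y$ has negative weight, and so $\partial\mu/\partial y=\dhor\nu$ over $\Rc_j$. The form $\mu-\dhor\int_0^y\nu\,{\rm d}y$ is then a primitive of $\omega$ of weight $w-1$ which is independent of $y$.
\end{proof}

\begin{Theorem}\label{Tleast}
Let $k$ and $r$ be nonnegative integers.
\begin{enumerate}
\item[(a)] The source form $\eps$ has local Lagrangians of order at most $k$ if, and only if, $k\ge\lceil\rho\rceil$.
\item[(b)] It has local Lagrangians ${\rm h}(\omega)$, with $\omega$ an $m$-form on $J^r\pi$, if, and only if, $r\ge\lfloor\rho\rfloor$.
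\item[(c)] If $\eps$ has a global Lagrangian of any order, then the Lagrangians in (a) and the forms in (b) may be chosen globally.
\end{enumerate}
In particular, $\eps$ has local Lagrangians of order at most $\lceil ms/(m+1)\rceil$.
\end{Theorem}

\begin{proof}
(a) If $L$ has order at most $k$, the variation \eqref{var} can also be written with at most $k$ derivatives on each $v_j$. Its degree in $\lambda$ is then at most $(p+1)k$, so $\rho\le k$.

Conversely let $k\ge\rho$, so that $k\ge1$. By Theorem~\ref{Tprop} we have $\eps_\alpha\in\Pc_k$, and the Lagrangian \eqref{tonti} also lies in $\Pc_k$. Suppose that $L\in\Pc_w$ is a Lagrangian for $\eps$, with $w\ge1$. As $\eps_\alpha$ has no component of weight $w+k$, we have $\bar E_\alpha(L_w)=0$. Lemma~\ref{Lwt} then gives an equivalent Lagrangian $L-D_iB^i\in\Pc_{w-1}$. After at most $k$ steps we reach $\Pc_0$.

(b) Put $k=r+1$. Both conditions imply that there are local Lagrangians $L$ of order at most $k$, and hence that $\rho\le k$. For any such $L$, the component of $\eps_\alpha$ of weight $k$ is $\bar E_\alpha(L)$. If it is nonzero, one of its monomials gives $d_p\ge(p+1)k$ for some $p$, so $\rho=k$ by Theorem~\ref{Tprop}. If it vanishes everywhere then $d_p<(p+1)k$ for every $p$, so $\rho<k$.

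By the theorem of Ball, Currie and Olver~\cite{BCO81}, a function of the $k$-th derivatives alone is a null Lagrangian exactly when it is an affine combination of the minors of the matrix $\big(u^\alpha_{I+1_i}\big)$, whose rows are indexed by $(\alpha,I)$ with $\abs I=k-1$ and whose columns are indexed by $i$. So all the $\bar E_\alpha(L)$ vanish exactly when $L$ is such a combination with coefficients depending on $z$. These are the horizontalizations of $m$-forms on $J^r\pi$.

(c) Let $k\ge\rho$. Consider, on $E$, the sheaves $\Omega^q$ of horizontal $q$-forms locally of finite order, and the sheaf $\mathcal N$ of null Lagrangians. By \eqref{hom} and the Poincar\'e lemma,
\begin{gather*}
0\to\R\to\Omega^0\to\dots\to\Omega^{m-1}\to\mathcal N\to0
\end{gather*}
is exact. The $\Omega^q$ are fine, so $H^1(E,\mathcal N)\cong H^{m+1}(E,\R)$. The same holds, compatibly, for the subsheaves whose coefficients lie locally in some $\Pc_w$. The differences of the local Lagrangians in (a) form a cocycle, which is trivial in $\mathcal N$ by hypothesis and is therefore trivial in the subsheaf. So there is a global Lagrangian lying locally in some $\Pc_w$.

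Cover $E$ by a locally finite sequence of compact sets, each contained in a chart. Near the first set, perform the reduction in (a), multiplying $B^i$ at each step by a cut-off function on $E$. Each cut-off equals one near the compact set, and is supported where the preceding one equals one. This gives a global Lagrangian of order at most $k$ near that set. By the last assertion of Lemma~\ref{Lwt}, nothing changes over an open set where the order was already at most $k$. Treating the compact sets in turn, with a locally finite family of supports, proves the assertion for (a). The forms in (b) may then be combined by a partition of unity on $E$.

The final statement follows from \eqref{trivial}.
\end{proof}

\section{The possible reductions}\label{Sred}

To construct examples we reverse the passage from equations to symbols. Given a homogeneous real polynomial $F=\sum c_{I_1\cdots I_p}\xi_1^{I_1}\cdots\xi_p^{I_p}$ on $H_p$ and a list $(\alpha_0,\dots,\alpha_p)$, put
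\begin{gather*}
L_F=u^{\alpha_0}\sum c_{I_1\cdots I_p}u^{\alpha_1}_{I_1}\cdots u^{\alpha_p}_{I_p}.
\end{gather*}

\begin{Lemma}\label{Lex}
If $\deg_{\{i,j\}}F\le s$ for all $i\ne j$, then the Euler--Lagrange equations of $L_F$ have order at most $s$. If $F\ne0$ is invariant under the permutations which preserve the list $(\alpha_0,\dots,\alpha_p)$, then a positive multiple of $F$ is a symbol of these equations.
\end{Lemma}

\begin{proof}
The Euler--Lagrange expressions are homogeneous polynomials of degree $p$, with $\deg F$ differentiations in each term, so they are determined by their symbols of rank $p$. Compute the variation \eqref{var} directly from $L_F$. The symbol for a list $(\beta_0,\dots,\beta_p)$ is the sum of the permuted copies of $F$, over the permutations taking the first list to the second. This gives the second assertion. Each copy has degree at most $s$ in each of $\xi_1,\dots,\xi_p$, which gives the first.
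\end{proof}

For $1\le b\le m$ let $\Delta_b=\det\big(\xi^i_j\big)_{1\le i,j\le b}$, regarded as a polynomial on $H_m$. Adding $\zeta$ to one of the vectors $\xi_j$ and subtracting it from another changes $\Delta_b$ by an expression linear in $\zeta$, so $\deg_{\{i,j\}}\Delta_b\le1$. The polynomial $\Delta_m$ is alternating in all of $\xi_0,\dots,\xi_m$. Products of such minors are the transforms of Olver's hyperjacobians~\cite{Olv83}.

\begin{Theorem}\label{Tpairs}
Fix $m$ and $n$, put $b=\min\{m,n-1\}$, and let
\begin{gather*}
N(s)=\begin{cases}ms&\text{if $s$ is even},\\ m(s-1)+b&\text{if $s$ is odd}.\end{cases}
\end{gather*}
Let $k,s\ge1$. There is an irreducible Lagrangian of order $k$ whose Euler--Lagrange equations have order exactly $s$ if, and only if,
\begin{gather*}
\frac s2\le k\le\left\lceil\frac{N(s)}{m+1}\right\rceil
\end{gather*}
and, in the case $n=1$, $s$ is even.
\end{Theorem}

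\begin{proof}
By Theorem~\ref{Tleast} we must find the possible values of $k=\lceil\rho\rceil$. For even $s$ the inequalities follow from \eqref{trivial}, as does the lower bound for odd $s$.

Let $s$ be odd, and let $F$ be a nonzero symbol of rank $p\le m$. If $\alpha_i=\alpha_j$ then, by Lemma~\ref{Lsym}, $F$ is an even function of $\xi_i-\xi_j$ when $\xi_i+\xi_j$ and the other vectors are fixed. Thus $\deg_{\{i,j\}}F\le s-1$. Taking $p=1$ shows that $n\ge2$.

Arrange the list so that equal indices $\alpha_j$ are adjacent; then $\alpha_{j-1}\ne\alpha_j$ for at most $b$ values of $j$. In the coordinates $\eta_j=\xi_j+\dots+\xi_p$ on $H_p$, the degree of $F$ in $\eta_j$ is $\deg_{\{j-1,j\}}F$. Hence $d_p\le p(s-1)+b$, and
\begin{gather*}
\frac{d_p}{p+1}\le s-1+\frac{b+1-s}{p+1}.
\end{gather*}
If $b+1\le s$, the right-hand side is greatest at $p=m$, where it equals $N(s)/(m+1)$. If $b+1>s$, then $N(s)/(m+1)>s-1$, and the bound follows from $\rho\le s$. This proves necessity.

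For sufficiency, first take
\begin{alignat*}{3}
&F=\Delta_m^s,\qquad&&\alpha_0=\dots=\alpha_m=1,\qquad&&\text{if $s$ is even},\\
&F=\Delta_m^{s-1}\Delta_b,\qquad&&\alpha_j=j\ \text{for $1\le j\le b$, and }\alpha_j=b+1\ \text{otherwise},\qquad&&\text{if $s$ is odd}.
\end{alignat*}
Both hypotheses of Lemma~\ref{Lex} hold. The polynomial $F$ has degree $s$ in $\xi_1$ and total degree $N(s)$. So the equations have order exactly $s$ and $d_m=N(s)$, and the upper bound is attained.

Next let $0\le j\le\lfloor s/2\rfloor$. Take a Lagrangian of least order for the example just constructed with $s-2j$ in place of $s$; if $s=2j$, take $\big(u^1\big)^{m+1}$. Substitute $D_1^ju^\alpha$ for each $u^\alpha$. This raises the order of the Lagrangian by at most $j$. The new equations are $(-D_1)^j\big(\eps_\alpha\big[D_1^ju\big]\big)$, so they have order exactly $s$, and their symbols of rank $m$ are the old ones multiplied by $\big(\xi^1_0\cdots\xi^1_m\big)^j$. The least order of a Lagrangian for them is therefore
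\begin{gather*}
\left\lceil\frac{N(s-2j)}{m+1}+j\right\rceil .
\end{gather*}
When $j$ increases by one, the number being rounded decreases by $(m-1)/(m+1)<1$. At $j=\lfloor s/2\rfloor$ the rounded value is $\lceil s/2\rceil$. Thus every intermediate value of $k$ occurs.
\end{proof}

\begin{Corollary}
The equations of an irreducible Lagrangian of order $k\ge1$ satisfy \eqref{range}. If $n>m$, every $s$ in that range occurs.
\end{Corollary}

\begin{proof}
Equations of order zero have a Lagrangian of order zero by \eqref{tonti}, so $s\ge1$. We have $N(s)\le ms$, with equality if $n>m$. The condition $k\le\lceil ms/(m+1)\rceil$ says that $s>k-1+(k-1)/m$.
\end{proof}

\section{The polynomial property}\label{Spoly}

Variational equations are known to be polynomial in their highest derivatives~\cite{AD80}, and \eqref{key} extends this to all derivatives of order greater than $\rho$. We now show that it holds for all orders greater than $s/2$. No lower threshold is possible, as an arbitrary Lagrangian of order $\lfloor s/2\rfloor$ shows.

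\begin{Theorem}\label{Tpoly}
Let $l$ be an integer with $s/2<l\le s$. Each $\eps_\alpha$ is a polynomial in the variables of order at least $l$. If $m\ge2$, its degree in these variables is at most
\begin{gather*}
C_m\left(\frac{s}{2l-s}\right)^{m-1},
\end{gather*}
where $C_m$ depends only on $m$, and we may take $C_2=2$. When $n$ is unrestricted, this bound is sharp for all $l$ and $s$, up to a factor depending only on $m$.
\end{Theorem}

\begin{proof}
A nonzero derivative with respect to $p$ such variables gives $d_p\ge pl$. So it is enough to bound the values of $p$ for which this inequality holds. If $m=1$ then $\rho=s/2$, and Theorem~\ref{Tprop} does this.

Let $m=2$. We show by induction that $d_p\le(p+2)s/2$, which gives $p\le2s/(2l-s)$. The case $p=1$ is clear, so let $F$ be a nonzero symbol of rank $p\ge2$. Given pairwise independent vectors $v_0,\dots,v_p\in\C^2$ and a binary form $g$ of degree $p-2$, put
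\begin{gather*}
\xi_j=\frac{g(v_j)\,v_j}{\prod_{i\ne j}\det(v_i,v_j)} .
\end{gather*}
Lagrange interpolation shows that $\xi\in H_p$. By counting dimensions, every linear relation among the $v_j$ is obtained from some $g$. We may therefore choose these data so that $F(\xi)\ne0$ and no $g(v_j)$ is zero.

Now vary $v_0$ alone. Then $F(\xi)$ is a nonzero homogeneous rational function of $v_0$, of degree $-d_p$. Along the line $\det(v_0,v_j)=0$ only $\xi_0$ and $\xi_j$ have poles, which are simple, and their sum is regular. By Lemma~\ref{Lsym}, $F(\xi)$ has a pole there of order at most $s$. By \eqref{van} with $S=\{1,\dots,p\}$, it vanishes at the zeros of $g$ to total order at least $(p-2)(d_p-d_{p-1})$. Hence
\begin{gather*}
-d_p\ge(p-2)(d_p-d_{p-1})-ps ,
\end{gather*}
and substituting $d_{p-1}\le(p+1)s/2$ completes the induction.

For $m\ge3$ we adapt the use of the Euclidean norm on multi-indices introduced in~\cite{Sau18}. Among the monomials $\xi_1^{J_1}\cdots\xi_p^{J_p}$ of a nonzero symbol $F$, choose one for which $\sum_j\norm{J_j}^2$ is greatest. Put $h_j=\abs{J_j}-s/2$, so that $h_j\le s/2$. We claim that
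\begin{gather}\label{pack}
m\norm{J_i-J_j}\ge h_i+h_j\qquad(i\ne j).
\end{gather}
Let $K=J_i+J_j$. Collect the terms of $F$ in which the exponents of $\xi_i$ and $\xi_j$ have sum $K$ and all other exponents are the chosen ones. They give a nonzero homogeneous polynomial $G(\xi_i,\xi_j)$ of degree $\abs K$. In the coordinates $\xi_i\pm\xi_j$ it has degree at most $s$ in the difference, by Lemma~\ref{Lsym}. So $g(y)=G(y,(1,\dots,1))$ vanishes to order at least $\abs K-s=h_i+h_j$ at $y=(-1,\dots,-1)$. By maximality and the parallelogram rule, the exponents of $g$ lie in the ball with diameter $J_iJ_j$. After division by a monomial, $g$ therefore has degree at most $\norm{J_i-J_j}$ in each of its $m$ variables. The order of a zero cannot exceed the total degree, and this proves \eqref{pack}.

Let $0<h\le s/2$. By \eqref{pack}, the open balls of radius $h/m$ about those $J_j$ with $h\le h_j<2h$ are disjoint. They lie in a region where the first $m-1$ coordinates belong to $[-s,2s]$ and the sum of all the coordinates belongs to an interval of length $3h$. Comparing volumes, there are at most $C(s/h)^{m-1}$ of them; here and below $C$ denotes a constant depending only on $m$. Summing over $h,2h,4h,\dots$ gives a bound of the same form for the number of $j$ with $h_j\ge h$. So the $i$-th largest of the $h_j$ is at most $Cs\,i^{-1/(m-1)}$, and
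\begin{gather*}
d_p-\frac{ps}2=\sum_jh_j\le Cs\,p^{1-1/(m-1)} .
\end{gather*}
Together with $d_p\ge pl$, this gives the stated bound.

For sharpness put $t=2l-s$ and $q=\lfloor l/t\rfloor\ge1$, and let $p=\binom{q+m-1}{m-1}$ be the number of multi-indices of length $q$. On $H_p$ take
\begin{gather}\label{power}
F=\Big(\det\big(\xi_j^J\big)_{1\le j\le p,\ \abs J=q}\Big)^t\,\big(\xi^1_1\cdots\xi^1_p\big)^{l-qt}.
\end{gather}
Then $\deg_{\{0,j\}}F=l\le s$. For $i,j\ge1$ the determinant has $\deg_{\{i,j\}}\le2q-1$, because its term of degree $2q$ has two proportional rows; so $\deg_{\{i,j\}}F\le2l-t=s$. Take the indices $\alpha_0,\dots,\alpha_p$ to be distinct. By Lemma~\ref{Lex} the equations of $L_F$ have order at most $s$, and a quadratic Lagrangian in further dependent variables may be added to make the order exactly $s$. The expression $\eps_{\alpha_0}$ has degree
\begin{gather*}
p\ge\frac{(q+1)^{m-1}}{(m-1)!}\ge\frac1{(m-1)!}\left(\frac{s}{2t}\right)^{m-1}
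\end{gather*}
in the variables of order $l$.
\end{proof}

\section{The action on H\"older spaces}\label{Shol}

In this section we work in a single chart, so that $E=\R^m\times\R^n$. For a smooth section $u$ and a smooth compactly supported $v$, put
\begin{gather*}
\Ac_u(v)=\int\big(L[u+v]-L[u]\big)\,{\rm d}x .
\end{gather*}
This depends only on $\eps$, and not on the choice of $L$. For $\sigma\ge0$, we say that the action is \emph{$C^\sigma$-continuous} if every $\Ac_u$ is continuous in the $C^\sigma$ norm on the maps $v$ supported in any given compact set. For integer $\sigma$ the norm is the usual supremum of the derivatives of order at most $\sigma$.

The proof of the next theorem uses mollification in one direction and lacunary oscillations in the other. Both devices are familiar from work on determinants (see \cite{BJ15,BN11,Zus11}); the estimate \eqref{key} allows them to be applied to an arbitrary Lagrangian.

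\begin{Theorem}\label{Thol}
The action is $C^\sigma$-continuous if, and only if, either $\sigma>\rho$, or $\sigma=\rho$ is an integer. If $\sigma>\rho$, each $\Ac_u$ extends continuously to all compactly supported maps of class $C^\sigma$.
\end{Theorem}

\begin{proof}
If $\sigma=\rho$ is an integer, use the Lagrangian of order $\rho$ given by Theorem~\ref{Tleast}.

Let $\sigma>\rho$. Decreasing $\sigma$ a little, we may suppose that it is not an integer. Let $v_\tau$ be the mollification of $v$ at scale $\tau\le1$, by a compactly supported kernel whose moments of orders $1,\dots,\lfloor\sigma\rfloor$ vanish. For $v$ in a bounded subset of $C^\sigma$, with support in a given compact set, we have the standard estimates
\begin{gather*}
\abs{\partial_\tau v_\tau}\le C\tau^{\sigma-1},\qquad \abs{\partial^Iv_\tau}\le C\tau^{\min\{0,\sigma-\abs I\}} .
\end{gather*}
By \eqref{key}, $\eps_\alpha$ is a polynomial in the variables of order greater than $\sigma$, and each of its monomials has $\sum_j(\abs{I_j}-\sigma)\le\rho$. Thus $\abs{\eps_\alpha[u+v_\tau]}\le C\tau^{-\rho}$ on the support of $\partial_\tau v_\tau$, and
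\begin{gather*}
\left|\frac{\rm d}{{\rm d}\tau}\Ac_u(v_\tau)\right|=\left|\int\eps_\alpha[u+v_\tau]\,\partial_\tau v^\alpha_\tau\,{\rm d}x\right|\le C\tau^{\sigma-\rho-1}.
\end{gather*}
The continuous functionals $v\mapsto\Ac_u(v_\tau)$ therefore converge as $\tau\to0$, uniformly on bounded sets. Their limit is the required extension.

For the converse, let $p\ge1$ be least with $d_p=(p+1)\rho$. We use the perturbations
\begin{gather*}
w_\lambda(x)=\lambda^{-\rho}a(x)f(\lambda x),
\end{gather*}
where $a$ is a bump function and $f$ is an $\R^n$-valued trigonometric polynomial with arbitrary real frequencies.

The $(p+1)$-th variation of the action at $u$, evaluated on $p+1$ such perturbations with the same $a$, has a limit $T_u(f_0,\dots,f_p)$ as $\lambda\to\infty$. Indeed for complex exponentials \eqref{var} gives the limit ${\rm i}^{d_p}\int a^{p+1}F\,{\rm d}x$ when the frequencies have sum zero, and zero otherwise. For suitable $u$ and $a$ the symmetric multilinear form $T_u$ is not zero. By polarization there is a real $f$ with $T_u(f,\dots,f)\ne0$. Replacing $L$ by $-L$ if necessary, we take this number to be positive. By \eqref{key}, the coefficients of the symbols $F$ depend only on variables of order at most $\rho$. So $T_{u'}(f,\dots,f)$ has a positive lower bound for all smooth $u'$ in some bounded $C^{\lfloor\rho\rfloor}$-neighbourhood $\mathcal U$ of $u$, the norm being taken on the support of $a$.

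Fix $u'\in\mathcal U$, and put $g_\lambda(t)=\Ac_{u'}(tw_\lambda)$. By the choice of $p$, the derivatives of $g_\lambda$ at zero of order at most $p$ tend to zero, while the next tends to $T_{u'}(f,\dots,f)$. To estimate the derivative of order $p+2$ for $0\le t\le1$, use \eqref{var} at the section $u'+tw_\lambda$, and expand its polynomial dependence on the variables of order greater than $\rho$. Each resulting term is a product of
\begin{itemize}
\item a function of the derivatives of $u'+tw_\lambda$ of order at most $\rho$, bounded uniformly on $\mathcal U$;
\item one factor $w_\lambda=O(\lambda^{-\rho})$, and further factors $\partial^Iw_\lambda=O\big(\lambda^{\abs I-\rho}\big)$;
\item possibly some factors $\partial^Iu'$ with $\abs I>\rho$.
\end{itemize}
By \eqref{key} every term is bounded as $\lambda\to\infty$, and those containing a factor of the last kind tend to zero. So the upper limit of $\sup_t\big|g^{(p+2)}_\lambda(t)\big|$ has a bound independent of $u'$. By Taylor's theorem there are $c,t_0>0$ such that
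\begin{gather}\label{gain}
\liminf_{\lambda\to\infty}\Ac_{u'}(tw_\lambda)>ct^{p+1}\qquad\text{for all $u'\in\mathcal U$ and $0<t\le t_0$}.
\end{gather}

If $\sigma<\rho$ then $w_\lambda\to0$ in $C^\sigma$, and \eqref{gain} contradicts continuity.

Finally let $\sigma=\rho$ be non-integral, so that $w_\lambda\to0$ in $C^{\lfloor\rho\rfloor}$, and fix $0<t\le t_0$. By \eqref{gain} we can choose $\lambda_1,\lambda_2,\dots$ in turn, with $\lambda_1\ge1$ and $\lambda_{i+1}\ge2\lambda_i$, so that the sections $u+t(w_{\lambda_1}+\dots+w_{\lambda_N})$ stay in $\mathcal U$ and each new term increases the action by at least $ct^{p+1}$. Put $\theta=\rho-\lfloor\rho\rfloor$. Over a distance $\delta$, the derivatives of order $\lfloor\rho\rfloor$ of the perturbation change by at most
\begin{gather*}
Ct\sum_i\lambda_i^{-\theta}\min\{1,\lambda_i\delta\}\le C't\,\delta^\theta ,
\end{gather*}
because $0<\theta<1$. Thus the $C^\rho$ norm of the perturbation is $O(t)$, independently of $N$, and $\Ac_u$ is unbounded on every $C^\rho$-neighbourhood of zero.
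\end{proof}

The theorem also applies to differential operators which have no variational origin. Let $G$ be any smooth function on a finite-order jet space. Let $\rho_G$ be the greatest fractional order of the equations of the Lagrangians $\varphi(x)G$, where $\varphi$ is a test function; equations of order zero are assigned fractional order zero.

\begin{Corollary}
The map $u\mapsto G[u]$, from smooth sections with the $C^\sigma_{\rm loc}$ topology to distributions with the weak topology, is continuous if, and only if, either $\sigma>\rho_G$, or $\sigma=\rho_G$ is an integer.
\end{Corollary}

\begin{proof}
Let $\chi$ be a test function equal to one near the support of $\varphi$. For the Lagrangian $\varphi G$, the integral $\int\varphi G[u]\,{\rm d}x$ differs by a constant from $\Ac_0(\chi u)$. Apply Theorem~\ref{Thol} for each $\varphi$, using \eqref{tonti} instead when the equations have order zero.
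\end{proof}

\section{Discussion}\label{Sdisc}

The three Lagrangians of the Introduction are all extremal. On $H_2$, with $m=2$, the determinants $\det(\xi_0,\xi_1)$, $\det(\xi_1,\xi_2)$ and $\det(\xi_2,\xi_0)$ coincide. The nonzero symbols of rank two of $L_1$, $L_2$ and $L_3$ are consequently multiples of $\Delta_2^2$, $\Delta_2^3$ and $\Delta_2^6$. The fractional orders are $4/3$, $2$ and $4$, in each case equal to $2s/3$. With two independent variables the order of an irreducible Lagrangian can equal that of its equations only for $s\le2$; in particular, every third-order variational system in the plane has a second-order Lagrangian.

For an example from gravitation, take the Lovelock Lagrangian of degree $q$ in the curvature, in dimension $m>2q$. Its equations are of second order, have $2q$ differentiations in each term, and have degree $q$ in the second derivatives. So $\rho=2q/(q+1)$. For $q=1$ we recover the existence of a first-order Lagrangian for Einstein's equations. For $q\ge2$ there is no first-order Lagrangian, but the action is still defined for compactly supported H\"older perturbations of the metric with exponent greater than $2q/(q+1)$.

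Several questions remain. We have determined which reductions of order occur and constructed examples of each, but we have not described all the Lagrangians having a given reduction. The polynomials \eqref{power} give a family which, for $t=1$, consists of determinants of the type found in~\cite{Sau18}; we make no claim that such families are exhaustive. The best constants $C_m$ in Theorem~\ref{Tpoly} are not determined here for $m\ge3$. Finally, the reduction in Section~\ref{Sleast} need not preserve symmetries, as the Einstein--Hilbert Lagrangian shows, and it would be interesting to know the least order of an invariant Lagrangian for given invariant equations.

\end{document}
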